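\documentclass[a4paper,leqno]{article}
\usepackage{amsfonts,amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\hc}{\hat h_{can}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\pf}{\noindent{\em Proof.} }
\newcommand{\qed}{\hfill$\square$\medskip}
\begin{document}
\title{\bf Supercanonical singular hermitian metrics\\ on log canonical pairs and their degenerations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent We extend Tsuji's supercanonical analytic Zariski decomposition, and its semipositivity in families, from KLT pairs to log canonical pairs with a good minimal model. We determine its singularity up to a bounded factor: it is a product of logarithms of distances to unions of log canonical centers. The estimate is uniform on locally stable families with semiample log canonical divisor, over a base of any dimension. On such a family the fiberwise supercanonical volume form is continuous across all singular fibers. We also find the order of growth of the total volume in one-parameter degenerations.\\
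MSC: 14E30, 14D06, 32U05
\end{abstract}
\tableofcontents

\section{Introduction}

Let $(X,D)$ be a projective log canonical (LC) pair of dimension $n$. A local generator $e$ of $\mathcal O_X(m(K_X+D))$ is a meromorphic $m$-canonical form. So a singular hermitian metric $h$ on $K_X+D$ defines a volume form $dV_h:=h^m(e,e)^{-1/m}|e\wedge\bar e|^{1/m}$. Consider the pointwise supremum
\begin{equation}\label{def}
\hat K_X:=\sup\Big\{h^{-1}\ ;\ \sqrt{-1}\,\Theta_h\geq0,\ \int_XdV_h\leq1\Big\},
\end{equation}
which is $0$ if there is no such $h$.

If $X$ is smooth, $(X,D)$ is KLT and $K_X+D$ is pseudoeffective, then $\hat K_X^{-1}$ is the supercanonical metric of Tsuji \cite{T}, in the form given to it by Berman and Demailly \cite[\S5]{BD}. It is an analytic Zariski decomposition (AZD): its curvature is semipositive, and every section of $m(K_X+D)$ is $L^2$ for its $m$-th power. It has minimal singularities, and in a projective family it gives a semipositively curved metric on the relative log canonical bundle \cite[Theorems 4.2, 4.3]{T}.

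The KLT hypothesis is what makes the integral in (\ref{def}) finite. Tsuji treats reduced normal crossing boundaries under a finite volume assumption \cite[Theorem 2.20]{T}. He proposes a conjecture on Poincar\'e growth \cite[Conjecture 2.16]{T} as the way to the LC case. In this article we carry out the extension to LC pairs and find the actual growth, which is not the conjectured one.

\subsection{Supercanonical AZD's on LC pairs}

Suppose first that $K_X+D$ is semiample. A large multiple $m(K_X+D)$ defines a morphism $g:X\to Z\subset\PP^N$ onto $Z$ with connected fibers. Let $h_0$ be the $m$-th root of the pullback of the Fubini--Study metric.

The {\bf LC strata} of a log resolution $Y$ of $(X,D)$ are $Y$ itself and the components of intersections of divisors of log discrepancy $0$. Let $Z_k\subset Z$ be the union of the images of the LC strata of codimension $\geq k$. It does not depend on $Y$ (Lemma \ref{strata}). We set
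\begin{equation}\label{ell}
\ell_k(x):=\max\{1,\,-\log\dist(g(x),Z_k)\},\qquad r:=\max\{k\,;\,Z_k=Z\},
\end{equation}
with $\ell_k=1$ if $Z_k=\emptyset$.

In general we define these data on a good minimal model $(X',D')$. This is a dlt pair with $K_{X'}+D'$ semiample. On a common resolution, $K_X+D$ exceeds $K_{X'}+D'$ by an effective divisor which is exceptional over $X'$. Hence semipositively curved metrics on the two pairs correspond bijectively, with the same volume forms.

\begin{theorem}\label{main}
Let $(X,D)$ be a projective LC pair with a good minimal model. Then $K_X+D$ has an AZD $\hc$, depending only on $(X,D)$, with the following properties.
\begin{enumerate}
\item[(1)] $\hat K_X\not\equiv0$ if and only if $r=0$, and then $\hc=\hat K_X^{-1}$.
\item[(2)] On the good minimal model, $\hc^{-1}$ is continuous and for some $C>0$
\[
C^{-1}\,\ell_{r+1}\cdots\ell_n\cdot h_0\ \leq\ \hc\ \leq\ C\,\ell_{r+1}\cdots\ell_n\cdot h_0 .
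\]
\end{enumerate}
In particular $\hc$ has minimal singularities if and only if $Z_{r+1}=\emptyset$.
\end{theorem}

For example, let $K_X+D$ be ample. Near a normal crossing boundary $z_1\cdots z_b=0$ the factor is $\prod_i|\log|z_i||$. Near an isolated non-KLT point $o$ with dual complex of dimension $b-1$ it is $|\log\dist(\cdot,o)|^b$.

\begin{remark}\em
By the preprints \cite{O1,O2}, every projective LC pair with $K_X+D$ pseudoeffective has a good minimal model. Granting them, Theorems \ref{main} and \ref{family} cover every LC pair which has an AZD at all. No proof below uses these preprints.
\end{remark}

\subsection{Variation of $\hc$}

Let $f:X\to S$ be a projective surjective morphism with connected fibers from a normal variety to a smooth variety. Let $D\geq0$ be a $\mathbb Q$-divisor with $K_X+D$ $\mathbb Q$-Cartier.

\begin{theorem}\label{family}
Suppose that the general fiber $(X_s,D_s)$ is LC and has a good minimal model. Then $K_{X/S}+D$ has a singular hermitian metric, with semipositive curvature on all of $X$, which restricts to $\hc$ on every fiber over a dense Zariski open subset of $S$.
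\end{theorem}

The next statement needs no minimal model.

\begin{theorem}\label{smooth}
Suppose that $X$ is smooth and that $(X,D)$ is LC and relatively log smooth over a dense Zariski open set $S^\circ\subset S$. Define $\hat K$ over $S^\circ$ by $\hat K|X_s=\hat K_{X_s}$.
\begin{enumerate}
\item[(1)] Either $\hat K\equiv0$, or $\hat K^{-1}$ itself, with no envelope taken, has semipositive curvature and extends with semipositive curvature to $X$.
\item[(2)] If $s\in S^\circ$ and $K_{X_s}+D_s-\varepsilon\lfloor D_s\rfloor$ is pseudoeffective for some $\varepsilon>0$, then $\hat K_{X_s}^{-1}$ is an AZD.
\end{enumerate}
\end{theorem}

Some restriction on the fibers is necessary. Section \ref{example} shows that \cite[Theorems 1.15 and 4.3(3)]{T} do not hold for all KLT fibers.

\subsection{Degenerate fibers}

Our principal result concerns singular fibers. Let $f$ be flat of relative dimension $n$ and {\bf locally stable}: $(X,D+f^*H)$ is LC for every simple normal crossing divisor $H$ on an open subset of $S$. Then the fibers are semi log canonical, and the condition is preserved by base change \cite[Chapter 4]{K2}. Each component of the normalization $X_s^\nu$ is an LC pair, with the conductor added to the boundary.

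Assume that $S$ is affine and that $K_{X/S}+D$ is $f$-semiample. As above we get $g:X\to\PP^N\times S$ with connected fibers, and a metric $h_0$. Let $Z_k\subset\PP^N\times S$ be the union of the images of the LC strata of codimension $\geq k$ of all components of all $X_s^\nu$. Define $\ell_k$ by (\ref{ell}), with the distance taken in $\PP^N\times S$. For $x\in X_s$ let $\hat K(x)$ be the largest value of (\ref{def}) at the points of $X_s^\nu$ over $x$.

\begin{theorem}\label{degen}
The sets $Z_k$ are Zariski closed, and $Q:=h_0\cdot\hat K$ is a continuous function on $X$. Over each compact subset of $S$ there is $C>0$ such that
\begin{equation}\label{est}
\frac{C^{-1}}{\ell_1\cdots\ell_n}\ \leq\ Q\ \leq\ \frac{C}{\ell_1\cdots\ell_n}.
\end{equation}
Unless $Q\equiv0$, the metric $\hat K^{-1}$ has semipositive curvature on $X$.
\end{theorem}

\subsection{The total volume}

Let $M(X,D)$ be the integral of the volume form of $\hc$. Tsuji raises the question of the properties of such numbers in \cite[Remark 1.5]{T}.

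\begin{corollary}\label{mass}
\begin{enumerate}
\item[(1)] Let $(X,D)$ be LC with $K_X+D$ semiample. Then $M(X,D)<\infty$ if and only if $(X,D)$ is KLT.
\item[(2)] In Theorem \ref{degen} let $S$ be a curve with local coordinate $t$, and let the general fiber be KLT. Let $p$ be the maximal length of a chain $C_0\supsetneq\cdots\supsetneq C_p$ of images under $g$ of LC strata of $X_0^\nu$. Then
\[
M(X_t,D_t)\asymp\Big(\log\log\frac1{|t|}\Big)^p\qquad(t\to0).
\]
\end{enumerate}
\end{corollary}

By (1), the supercanonical volume form of the complement of a nonzero normal crossing divisor is never a multiple of the K\"ahler--Einstein one. This answers \cite[Problem 2.21]{T} negatively. The failure of \cite[Conjecture 2.16]{T} can also be seen directly. On the punctured disk, $\sigma=t^{1-m}dt^m$ has $\int|\sigma|^{2/m}=\pi m$ for Lebesgue measure. Taking $m$ close to $-\log|t|$ shows that the canonical volume form has density at least $c/(|t|^2|\log|t||)$ near $0$.

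Let us mention related work. For Narasimhan--Simha measures of fixed degree, degenerations of curves were studied by Shivaprasad \cite{Sh}. For K\"ahler--Einstein potentials on stable varieties, log-log lower bounds involving the dual complex are due to Di Nezza--Guedj--Guenancia \cite{DGG} and Tang \cite{Ta}. When $K_{X/S}+D$ is trivial on the fibers, (\ref{est}) describes the growth of a Hodge norm; compare \cite{BJ}. Invariance of plurigenera and of log plurigenera for K\"ahler families is proved in \cite{LPWZ,HL}. We stay in the projective category, and we do not determine the optimal constants in (\ref{est}).

The main difficulty is the upper bound in (\ref{est}). The submean value inequality on a resolution only sees the divisors passing near a given point, whereas $\ell_k$ depends on a whole fiber of $g$. We therefore move the point to a deeper stratum, one scale at a time, with a bounded loss. Koll\'ar's theorem on minimal LC centers supplies the path and a Harnack inequality controls the loss.

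Section 2 proves (\ref{est}), the continuity and Corollary \ref{mass}. Section 3 proves Theorem \ref{smooth} and completes Theorem \ref{degen}. Section 4 proves Theorems \ref{main} and \ref{family}.

\medskip\noindent{\bf Conventions}
\begin{itemize}
\item Varieties are quasiprojective over $\mathbb C$ and boundaries are rational. On a singular variety the AZD property is tested on a resolution.
\item We write $a\lesssim b$ for $a=O(b)$, $a\asymp b$ for $a\lesssim b\lesssim a$, and $a\ll b$ for $a/b\to0$. Plurisubharmonic is abbreviated to psh.
\item We use the \L ojasiewicz inequalities for closed algebraic sets, on compact subsets: $\dist(y,A\cap B)\lesssim(\dist(y,A)+\dist(y,B))^c$ and $\dist(y,g^{-1}A)\lesssim\dist(g(y),A)^c$ for some $c>0$.
\end{itemize}

\section{Estimates of $\hat K$}

We use the notation of Theorem \ref{degen}. Put $d=\dim S$; the case $d=0$ is allowed. Let $\omega$ be the curvature form of $h_0$ and $\nu_s$ its volume form on $X_s^\nu$. Then $Q$ is the supremum of the $e^u$, where $u$ is $\omega$-psh on $X_s^\nu$ and $\int e^u\nu_s\leq1$. All constants are uniform over a fixed compact subset of $S$.

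\subsection{Semistable models}

The closedness of $Z_k$, the continuity and (\ref{est}) may be checked after an alteration of $S$. By toroidalization \cite{ADK} and semistable reduction \cite{ALT}, we may thus assume the following. There are a log resolution $Y\to X$ and simple normal crossing divisors $E=\sum E_i$ on $Y$ and $H=\sum H_j$ on $S$. The divisor $E$ contains the exceptional locus and the preimages of $D$ and $H$. Locally $Y\to S$ is given by
\begin{equation}\label{chart}
t_j=\prod_{i\in G_j}z_i\qquad(1\leq j\leq d)
\end{equation}
in algebraic coordinates, with disjoint nonempty sets $G_j$. We also write $f,g$ for the maps from $Y$.

Each $z_i$ is either an equation of $E_i$ or stays close to $1$. The same holds for $t_j$ and $H_j$, and if $t_j$ is close to $1$ then $G_j$ has one element. We use finitely many such polydisks, each of which can be slightly enlarged. Let $x_i:=-\log\|\sigma_{E_i}\|\geq1$ for a smooth semialgebraic metric on $\mathcal O(E_i)$.

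Let $\alpha_i\geq0$ be the log discrepancy of $E_i$ for $(X,D+f^*H)$. Choose one index, the {\bf pivot}, in each $G_j$. For $t\notin H$ the other $n$ functions $z_i$ are coordinates on $Y_t$, and
\begin{equation}\label{nu}
\nu_t\asymp\prod_ie^{-2\alpha_ix_i}\prod_{i\ \mathrm{not\ a\ pivot}}\Big|\frac{dz_i}{z_i}\Big|^2 .
\end{equation}
Call a set $I$ of indices {\bf LC} if $E_I:=\bigcap_{i\in I}E_i$ is nonempty and $\alpha_i=0$ for all $i\in I$. Put
\[
\rk I:=\#I-\#\{j\ ;\ f(E_i)=H_j\text{ for some }i\in I\}.
\]
This number is nondecreasing in $I$.

\begin{lemma}\label{depth}
Let $I$ be LC, $w\in E_I$ and $s=f(w)$. Let $k$ be the largest integer with $g(w)\in Z_k$. Then the connected component of $w$ in $E_I\cap g^{-1}(g(w))$ meets $E_{I'}$ for an LC set $I'\supset I$ of rank $k$, which contains a divisor over each $H_j\ni s$.

Consequently $Z_k=\bigcup g(E_I)$, over the LC sets of rank $\geq k$, and $Z_k$ is closed. Moreover the sets $Z_k$ of a single component of $X_s^\nu$ are the preimages of those of the family.
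\end{lemma}

\pf Near $s$, add components to $H$ to get a simple normal crossing divisor $H'$ with $d$ components through $s$. We apply Lemma \ref{strata} to $(X,D+f^*H')$ at $g(w)$.

First take a log resolution which is an isomorphism at the generic points of $X_s$. The strict transforms of the components of $X_s$ are LC strata. By adjunction, the LC strata inside them are those of $X_s^\nu$. So the minimal strata have dimension $n-k$ and lie over $s$. Lemma \ref{strata}(2) also gives the last assertion.

Next take the log resolution $Y$. We get a minimal stratum $V\subset E_I$ which meets the given connected component. It is cut out by $d+k$ divisors. Since $V$ lies over $s$, these include the preimages of the added components and a divisor over each $H_j\ni s$. So $I'=\{i\,;\,V\subset E_i\}$ has rank $k$.\qed

If $Z_1=g(X)$, every component of every $X_s^\nu$ has an LC divisor, on a resolution, which dominates its image. An $\omega$-psh function $u\not\equiv-\infty$ is constant on the connected components of the fibers of $g$, so it is finite almost everywhere on this divisor. The submean value inequality in the normal direction gives $\int e^u\nu_s=\infty$. Hence $Q\equiv0$, as claimed.

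From now on $Z_1\neq g(X)$. Choosing $Y$ again, we may assume that each $g^{-1}(Z_k)$, $k\geq1$, is a union of components of $E$. Let $S^\circ\subset S\setminus H$ be a dense Zariski open set over which $X_t$ is normal and $Y_t\to X_t$ is a log resolution. We first prove (\ref{est}) over $S^\circ$.

\subsection{Lower estimate}

Using homogeneous equations of $Z_k$, choose functions $\psi_k\leq0$ which are $\omega$-psh on each $\PP^N\times\{s\}$, with $e^{\psi_k}$ continuous and $1-\psi_k\asymp\ell_k$.

\begin{lemma}\label{int}
For $t\in S^\circ$ and $a_k\in(0,1]$ we have $\int\exp(\sum a_k\psi_k)\,\nu_t\leq C/(a_1\cdots a_n)$.
\end{lemma}

\pf Divide each chart into regions in which the pivot has the largest $x_i$ in its group $G_j$. Call a divisor index $i$ which is not a pivot {\em free} if $\alpha_i=0$ and if the pivot of its group, when it has a group, also has log discrepancy $0$. By (\ref{nu}) the density decays exponentially in all the other $x_i$.

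Let $x_{(1)}\geq\dots\geq x_{(b)}$ be the free variables. The first $k$ of them, with the pivots of their groups, form an LC set of rank $k$. By Lemma \ref{depth}, $\psi_k\leq-cx_{(k)}+C$. So the integral is at most $C\prod_{k\leq b}\int_0^\infty e^{-ca_kx}dx$.\qed

The same argument gives the following, for fixed $\varepsilon>0$.
\begin{equation}\label{dom}
\parbox{0.85\textwidth}{In each region, the density of $e^{\varepsilon\psi_1}\nu_t$ in the $n$ fiber coordinates is bounded by an integrable function independent of $t$.}
\end{equation}

Let $x\in X_t$ with $\ell_1(x)<\infty$. The function $u=\sum_k\psi_k/(n\ell_k(x))$ is $\omega$-psh, $u(x)\geq-C$, and $\int e^u\nu_t\leq C\prod\ell_k(x)$. This is the lower bound in (\ref{est}).

\subsection{A Harnack inequality}

In this subsection and the next, points, functions and parameters denote sequences, and $t\in S^\circ$ converges in $S$. We pass to subsequences freely. Constants do not depend on the position in the sequence.

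Let $\lambda\to\infty$ and $\rho=e^{-c\lambda}$ with a constant $c>0$. Let $y\in Y_t\setminus E$, and let $g_1,\dots,g_N$ be affine coordinates of $\PP^N$ which are bounded at $y$. For a constant $A$ put
\[
T_A:=\{p\in Y_t\setminus E\ ;\ |g_a(p)-g_a(y)|\leq A\rho,\ \ |x_i(p)-x_i(y)|\leq A\lambda\ \text{ for all }a,i\}.
\]
The next lemma is in the spirit of Izumi's inequality, cf.\ \cite{BFJ}. Its proof uses Moser's estimate for the logarithm of a positive supersolution.

\begin{lemma}\label{harnack}
Let $P_1,\dots,P_q$ be polynomials in the $g_a$, of bounded number and degree, which include the $\rho^{-1/2}(g_a-g_a(y))$. Suppose that for each $A$ we eventually have $|P_b|\leq1$ on $T_A$. Let $v\leq-1$ be psh on
\[
\Omega:=\{p\in Y_t\ ;\ \max_b|P_b(p)|<\rho^{-1/4}\},
\]
with $v(y)=O(1)$. If $y'$ is joined to $y$ by a path in some $T_A$, then there is $y''\in Y_t$ with $v(y'')=O(1)$ and $z_i(y'')/z_i(y')=1+O(\rho^2)$ for all $i$.
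\end{lemma}

\pf We enlarge $A$ when necessary. For $p\in T_A$ let $B(p,\delta)\subset Y_t$ be defined in a chart by $|\log(z_i/z_i(p))|\leq\delta$. In logarithmic coordinates it is a ball of a normed linear space. So $\sup_{B(p,\delta)}v$ is convex in $\log\delta$, and it is negative for $\delta=\rho$. Therefore the condition $\sup_{B(p,\rho^\beta)}v=O(1)$ does not depend on the constant $\beta>1$, nor on the chart. Call $p$ {\em fine} if it holds. If $p$ is fine, so is every point of $B(p,O(\rho^2))$. We know that $y$ is fine, and must show that $y'$ is.

{\em Reduction to an arc.} The sets $T_A$ belong to one semialgebraic family, so the path can be taken semialgebraic of bounded complexity. Cut it into boundedly many analytic arcs, each in a chart, such that on each arc one coordinate $\tau=z_i$ has the largest speed $|dz_i/z_i|$, and $\operatorname{Re}\tau$, $\operatorname{Im}\tau$ are monotone. The Zariski closure of such an arc is a complex curve in $Y_t$ of bounded degree. Let $\Sigma$ be its normalization.

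Let $R\subset\mathbb C$ consist of $0$, the branch values of $\tau$, and the values of $\tau$ at the zeros and poles of those $z_i$ and $g_a-g_a(y)$ which are not identically zero on $\Sigma$. Its cardinality is bounded. The part of the arc where $\dist(\tau,R)\leq\rho^2|\tau|$ consists of boundedly many pieces. Along each of them every $\log z_i$ varies by $O(\rho^2)$, so fineness passes across it. It remains to treat a subarc from a fine point $p$ to a point $p'$ on which $\dist(\tau,R)\geq\rho^2|\tau|$.

{\em A chain of disks.} Take a Whitney covering of $\mathbb C\setminus R$ by disks of radius $\kappa$ times the distance from the center to $R$, whose doubles have bounded overlap. Since $\log|\tau|$ varies by $O(\lambda)$ on the subarc, only $O(\lambda)$ of them meet its image. Lifting them to $\Sigma$, we get a chain of $O(\lambda)$ distinct disks from $p$ to $p'$, each meeting the subarc.

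On the concentric disk of radius $\dist(\cdot,R)$, each of the above functions has no zero or pole, and is constant or takes each value a bounded number of times. So the image of its logarithm contains no large disk. By Bloch's theorem this logarithm has derivative $O(1/\dist(\cdot,R))$ on the doubled disk. Hence, for a small constant $\kappa$, the doubled disks lie in the chart and in $T_A$.

Choose $p_0\in B(p,\rho^3)$ with $v(p_0)=O(1)$, and multiply each coordinate $z_i$ by $z_i(p_0)/z_i(p)$. This preserves $Y_t$. It moves the chain to a chain in $T_A$ starting at $p_0$, on the normalization $\Sigma'$ of another compact curve of bounded degree.

{\em The energy estimate.} On $\Sigma'$ put
\[
\chi:=\min\Big\{1,\max\Big\{0,\,1-\frac{\log\max_b|P_b|}{\log\rho^{-1/8}}\Big\}\Big\}.
\]
It has compact support in the preimage of $\Omega$, and equals $1$ on the doubled disks. The maps $P_b:\Sigma'\to\PP^1$ have bounded degree, so $\int|\nabla\chi|^2=O(1/\lambda)$. The function $\eta=\log(-v)\geq0$ satisfies $-\Delta\eta\geq|\nabla\eta|^2$. Testing against $\chi^2$ gives
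\[
\int\chi^2|\nabla\eta|^2\leq4\int|\nabla\chi|^2=O(1/\lambda).
\]
As $\eta$ is superharmonic, its means over disks centered at $p_0$ are at most $\eta(p_0)=O(1)$. By the Poincar\'e and Cauchy--Schwarz inequalities, the means change along the chain by $O(\lambda^{1/2}\cdot\lambda^{-1/2})=O(1)$ in total.

Finally shrink a disk of Whitney size, centered at the translate of $p'$, by the factor $\rho^3$. This changes the mean by at most $C|\log\rho^3|^{1/2}\|\nabla\eta\|_{L^2}=O(1)$. The small disk lies in $B(p',O(\rho^3))$ and contains a point where $\eta=O(1)$. So $p'$ is fine.\qed

\subsection{Upper estimate}

A psh function on $Y_t$ is determined by its values off $E$, so it suffices to prove the bound there. Suppose that it fails. Then there are $\omega$-psh functions $u$ with $\int e^u\nu_t\leq1$ and
\[
\sup_{Y_t\setminus E}\Big(u+\sum\log\ell_k\Big)\to\infty .
\]
Replace $u$ by $(1-\varepsilon)u+\varepsilon\psi_1$, with $\varepsilon\to0$ fast enough. Since $\ell_k\leq\ell_1$, the suprema become finite. They still tend to infinity, and the integrals are at most $2$ by H\"older's inequality.

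Choose $y^0$ at which the supremum is attained up to $1$. Put $s_k=\ell_k(y^0)$, and subtract $u(y^0)$ from $u$. Then
\begin{equation}\label{pick}
u(y^0)=0,\qquad u\leq1+\sum_k\log\frac{s_k}{\ell_k},\qquad\int e^u\nu_t\ll s_1\cdots s_n .
\end{equation}
Call a subset of $Y_t$ {\em admissible} if $\ell_k\gtrsim s_k$ on it for all $k$. By (\ref{pick}), $u$ is bounded above on an admissible set. Call a point $y\in Y_t\setminus E$ {\em good} if it is admissible and $u(y)=O(1)$.

Consider the sequences $1$, $s_k$, $x_i(y^0)$ and $1+|\log|t_j||$. We may assume that each is comparable to one of $\lambda_1\gg\lambda_2\gg\dots\gg\lambda_e=1$.

\begin{lemma}\label{move}
For each $\lambda\in\{\lambda_1,\dots,\lambda_e\}$ there are a good point $y$ and an LC set $I$ such that:
\begin{enumerate}
\item[(a)] $x_i(y)\gg\lambda$ for $i\in I$, and $x_i(y)\lesssim\lambda$ for $i\notin I$;
\item[(b)] if $s_k\gg\lambda$, there is $I_k\subset I$ of rank $\geq k$ with $x_i(y)\gtrsim s_k$ for all $i\in I_k$.
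\end{enumerate}
\end{lemma}

\pf For $\lambda_1$ take $y=y^0$ and $I=\emptyset$. Suppose that $y,I$ are given for $\lambda\gg1$, and let $\lambda'$ be the next scale.

{\em Step 1: the target.} Let $k_0$ be the number of $k$ with $s_k\gtrsim\lambda$. For some $c>0$, the point $y$ is within $e^{-c\lambda}$ of each of the following sets: $E_I$, $g^{-1}(Z_{k_0})$, and $f^{-1}(H_j)$ whenever $|\log|t_j||\gtrsim\lambda$. By \L ojasiewicz, after decreasing $c$, their intersection contains a point $w$ with
\[
\dist(y,w)\leq\rho^{\,n+d+1},\qquad\rho:=e^{-c\lambda}.
\]
Let $F$ be the connected component of $w$ in $E_I\cap g^{-1}(g(w))$. By Lemma \ref{depth} there are an LC set $I'\supset I$ and a point $w'\in F\cap E_{I'}$. Here $\rk I'\geq k_0$, and $I'$ contains a divisor over each $H_j$ with $|\log|t_j||\gtrsim\lambda$.

{\em Step 2: lifting a path to $Y_t$.} A {\em lift} of $b\in F$ is a point $p\in Y_t\setminus E$ with $\dist(p,b)=O(\rho)$ and $x_i(p)=x_i(y)+O(\lambda)$ for all $i$. Lifts lie in some $T_A$, and $y$ is a lift of $w$.

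Every $b\in F$ has a lift, with uniform constants. Take a chart containing $b$. As pivot of $G_j$ choose an index of $I$ if possible, and otherwise an index minimizing $|z_i(b)|$. For the indices which are not pivots, put
\[
z_i(p)=\begin{cases}e^{-x_i(y)}&\text{if }i\in I,\\ \rho&\text{if }i\notin I\text{ and }|z_i(b)|<\rho,\\ z_i(b)&\text{otherwise.}\end{cases}
\]
Then solve (\ref{chart}) for the pivots. By (a),
\[
-\log|t_j|=\sum_{i\in I\cap G_j}x_i(y)+O(\lambda).
\]
So a pivot $i$ also satisfies $x_i(p)=x_i(y)+O(\lambda)$. If it lies in $I$, then $z_i(b)=0$ and $|z_i(p)|\ll\rho$. Suppose that it does not. Then the product of the other coordinates of $p$ in $G_j$ is $\gtrsim\rho^{n+d-1}$ in modulus, while $t_j-t_j(b)=O(\rho^{n+d+1})$. If none of these coordinates was changed, we get $z_i(p)=z_i(b)+O(\rho)$. If one was changed, then $|z_i(b)|<\rho$ and $|z_i(p)|\leq|z_i(b)|+O(\rho)$. Thus $p$ is a lift.

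Two lifts at distance $O(\rho)$ can be joined by interpolating the $\log z_i$ linearly in a chart. For coordinates larger than a big multiple of $\rho$, use the principal logarithm of the ratio. If $G_j$ contains a smaller coordinate, choose its branch so that $t_j$ stays constant. If it contains none, $t_j$ stays constant automatically. This path has diameter $O(\rho)$ and consists of lifts.

Since $F$ is path connected, we conclude that $y$ is joined in some $T_A$ to a lift $y'$ of $w'$.

{\em Step 3: the Harnack inequality.} As the $P_b$ take the $\rho^{-1/2}(g_a-g_a(y))$ and, for each $k$ with $s_k\gg\lambda$, the functions $e^{\varepsilon s_k}P(g_1,\dots,g_N,t)$. Here $P$ runs over generators of the ideal of $Z_k$ in $\mathbb C^N\times S$. By (b) and Lemma \ref{depth}, $|P_b|\leq1$ on $T_A$ if the constant $\varepsilon>0$ is small.

The set $\Omega$ is admissible. For $s_k\gg\lambda$ this follows from \L ojasiewicz. For $s_k\lesssim\lambda$ we have $\ell_k\gtrsim\min\{\ell_k(y),\lambda\}\gtrsim s_k$ on $\Omega$. So Lemma \ref{harnack} applies to $u$ plus a bounded local potential of $\omega$, minus a constant. We get a good point $y''\in T_A$ within $O(\rho)$ of $w'$. It satisfies $x_i(y'')\gtrsim\lambda$ for $i\in I'$, and $x_i(y'')\lesssim\lambda$ for $i\notin I'$. Condition (b) holds for $(\lambda',y'',I')$, with $I_k=I'$ when $s_k\asymp\lambda$.

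{\em Step 4: leaving the other divisors.} Suppose that $x_i(y'')\gg\lambda'$ for some $i\notin I'$. Use a chart centered at the limit of $y''$. For a small constant $\varepsilon>0$, let $z_i$ vary in the annulus
\[
e^{-\varepsilon\lambda}|z_i(y'')|\leq|z_i|\leq\varepsilon e^{-\lambda'} .
\]
If $i\in G_j$, then $|\log|t_j||\gg\lambda'$, hence $|\log|t_j||\gtrsim\lambda$. So there is $i'\in I'\cap G_j$, and we keep $z_iz_{i'}$ constant. All remaining coordinates are fixed.

This annulus in $Y_t$ is admissible. Indeed the $x_{i'}$, $i'\in I'$, change by bounded factors, which handles $s_k\gtrsim\lambda$ by (b). The annulus stays within $O(e^{-\lambda'})$ of $y''$, which handles $s_k\lesssim\lambda'$. So $u$ is bounded above on it. Its logarithmic width is $O(\lambda)$, and $y''$ is at logarithmic distance $\varepsilon\lambda$ from the inner circle. By the three circles theorem, the outer circle contains a good point.

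Move to this point, and repeat for the other such $i$. The resulting point satisfies (a) and (b) for $\lambda'$ and $I'$.\qed

Apply the lemma with $\lambda=1$. The limit of $y$ lies on $E_i$ exactly for $i\in I$, and these divisors have $\alpha_i=0$. In a chart centered there, choose pivots with the largest $x_i(y)$. Let $J$ be the set of indices in $I$ which are not pivots. The chart contains the part of $Y_t$ given by the annuli
\[
\big|\log|z_i/z_i(y)|\big|\leq x_i(y)/4n\qquad(i\in J)
\]
and by fixed small disks in the other fiber coordinates.

If $\phi\geq0$ is subharmonic on $\{|\log|\zeta||\leq L\}$ with $L\geq2$, then $\int\phi\,|d\zeta/\zeta|^2\geq cL\phi(1)$. This is because the Poisson kernels at $1$ of the annuli $\{|\log|\zeta||\leq L'\}$, $L'\geq1$, are uniformly bounded. Using this in each variable, we get from (\ref{nu})
\[
\int e^u\nu_t\ \gtrsim\ e^{u(y)}\prod_{i\in J}x_i(y).
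\]
A set of rank $\geq k$ contains at least $k$ indices which are not pivots. So by (b), if $s_k\gg1$, the $k$-th largest of the $x_i(y)$, $i\in J$, is $\gtrsim s_k$. Hence $\int e^u\nu_t\gtrsim s_1\cdots s_n$, contrary to (\ref{pick}). This proves (\ref{est}) over $S^\circ$.

\subsection{Continuity across the singular fibers}

Let $x\in X_s$ and $x_j\to x$, with $x_j\in X_{t_j}$ and $t_j\in S^\circ$. It suffices to show that $Q(x_j)\to Q(x)$. Since $f^{-1}(S^\circ)$ is dense, this gives the continuity of $Q$, and then (\ref{est}) everywhere.

Apply the case $d=0$ to the components of $X_s^\nu$. By Lemma \ref{depth}, $Q$ vanishes on $g^{-1}(Z_1)$. So the claim holds if $g(x)\in Z_1$. Assume that $g(x)\notin Z_1$.

{\em Upper limit.} Let $u_j$ be $\omega$-psh on $X_{t_j}$ with $\int e^{u_j}\nu_{t_j}\leq1$. These functions are uniformly bounded above. In product charts along the regular part of $X_s$, a subsequence converges on each component, in $L^1_{loc}$ or to $-\infty$. The limit $u$ extends to an $\omega$-psh function on $X_s^\nu$, and $\int e^u\nu_s\leq1$ by Fatou's lemma.

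Embed $X$ locally in an affine space. Take a linear map to $\mathbb C^{n-1}$ whose fiber through $x$ meets $\operatorname{Sing}X_s$ at most in $x$, near $x$. Its fiber in $X_{t_j}$ through $x_j$ has positive dimension. Apply the maximum principle on this fiber in a small ball around $x$, and Hartogs' lemma on the boundary. Shrinking the ball gives $\limsup u_j(x_j)\leq\log Q(x)$.

{\em Lower limit.} We first show that for $\varepsilon>0$
\begin{equation}\label{weak}
e^{\varepsilon\psi_1}\nu_{t_j}\to e^{\varepsilon\psi_1}\nu_s\quad\text{weakly on }X .
\end{equation}
This is clear on the open set $U\subset X\setminus\operatorname{Supp}D$ where $f$ is smooth, and $U\cap X_s$ is dense in $X_s$. Let $\mu$ be a weak limit on $Y$. By (\ref{dom}), $\mu$ gives no mass to analytic subsets of $Y_s$ of dimension $<n$. By (\ref{nu}), it then gives no mass to a component of $Y_s$ contained in $g^{-1}(Z_1)$ or in some $E_i$ with $\alpha_i>0$. Any other component is an LC stratum of $(X,D+f^*H')$ whose general point lies over a KLT point of $X_s$. By inversion of adjunction it dominates a component of $X_s$. So $\mu$ is concentrated over $U$, and (\ref{weak}) follows.

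Now let $u$ be $\omega$-psh on $X_s^\nu$ with $\int e^u\nu_s\leq1$ and $u(x)>-\infty$. It equals $-\infty$ over $Z_1$. Elsewhere $X_s$ is normal and $u$ is constant on the fibers of $g$. So $u$ descends to $g(X_s)$, where it is $\omega$-psh by the disk criterion of \cite{FN}.

By \cite[Corollary 1.2]{CGZ}, an $\omega$-psh function on a subvariety of $\PP^N$ is a decreasing limit of smooth $\omega$-psh functions $u_l$ defined on $\PP^N$. Use $(1-\varepsilon)u_l+\varepsilon\psi_1$ as a test function on $X_{t_j}$. Letting $j\to\infty$ and then $l\to\infty$, we get from (\ref{weak})
\[
\liminf Q(x_j)\ \geq\ \frac{e^{(1-\varepsilon)u(x)+\varepsilon\psi_1(x)}}{\int e^{(1-\varepsilon)u+\varepsilon\psi_1}\nu_s}\ \geq\ \frac{e^{(1-\varepsilon)u(x)+\varepsilon\psi_1(x)}}{(\int e^{\psi_1}\nu_s)^\varepsilon}.
\]
Let $\varepsilon\to0$ and take the supremum over $u$. This proves all of Theorem \ref{degen} except the statement on curvature.

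\subsection{Proof of Corollary \ref{mass}}

(1) The KLT case is clear. If $r>0$, every semipositively curved metric has infinite volume. Let $r=0$, and let $b\geq1$ be the largest codimension of an LC stratum. Near a general point of such a stratum, $\ell_k\lesssim x_1+\dots+x_b$ for $k\leq b$, and $\ell_k=1$ for $k>b$. The integral $\int(x_1+\dots+x_b)^{-b}dx_1\cdots dx_b$ diverges at infinity.

(2) Put $L=-\log|t|$. We estimate $\int\nu_t/\prod\ell_k$ in a chart. No horizontal divisor has $\alpha_i=0$. The variables with $\alpha_i>0$ come with exponential decay, and a region where one of them is the largest vertical variable contributes $O(1)$. So consider a region where the variables with $\alpha_i=0$ are ordered as $x_0\geq\dots\geq x_b$, with $x_0\asymp L$. Put $x_{b+1}=1$.

Let $R_j$ be the largest $k$ such that the stratum $E_0\cap\dots\cap E_j$ of the chart maps into $Z_k$. Equivalently, one of $E_0,\dots,E_j$ maps into $Z_k$. By Lemma \ref{depth}, $R_j\geq j$. Moreover
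\[
\prod_k\ell_k\ \gtrsim\ \prod_{j=0}^b(x_j/x_{j+1})^{R_j},
\]
and the two sides are comparable if no other $E_i$ meets the chart. The variables $\xi_j=\log(x_j/x_{j+1})\geq0$ have sum $\log L+O(1)$. In them, the integral to be estimated is
\[
\int\exp\Big(-\sum_{j=0}^b(R_j-j)\xi_j\Big)d\xi_1\cdots d\xi_b .
\]
Let $a$ be the number of $j$ with $R_j=j$. The integral is $\asymp(\log L)^{a-1}$ if $a\geq1$, and bounded if $a=0$.

By Lemma \ref{strata}, the images of the LC strata contained in $Y_0$ are the same as those of the LC strata of $X_0^\nu$. The $a$ strata with $R_j=j$ have distinct nested images, so $a\leq p+1$.

Conversely, take a chain $C_0\supsetneq\dots\supsetneq C_p$. Lemma \ref{strata} gives strata $V_0\supsetneq\dots\supsetneq V_p$ in $Y_0$, with $V_i$ minimal at a general point of $C_i$ and $g(V_i)=C_i$. The rank of $V_i$ is the largest $k$ with $C_i\subset Z_k$. A chart at a general point of $V_p$, suitably ordered, thus has $a=p+1$.\qed

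\section{Variation of $\hat K$ under projective deformations}

\subsection{Proof of Theorem \ref{smooth}}

We follow the approximation by sections in \cite[\S\S2--3]{T} and \cite[\S5]{BD}. Write metrics locally as $e^{-\varphi}$, and let $\varphi_D=\log|\sigma_D|^2$. The volume form is then $dV_\varphi=e^{\varphi-\varphi_D}|dz/dt|^2$. Put $\hat\varphi=\log\hat K$.

{\em A local bound.} On a smooth fiber, $|dz/dt|^2$ dominates a constant multiple of the induced Euclidean volume, because $df$ is locally bounded. Lelong's submean value inequality on analytic subsets of a ball gives
\begin{equation}\label{sub}
e^{\varphi(x)}\leq C\int_{X_s}\|\sigma_D\|^2dV_\varphi\qquad(x\in X_s,\ s\in S^\circ)
\end{equation}
for weights on $X_s$ with curvature bounded below by a fixed smooth form on $X$. The constant $C$ is locally uniform on all of $X$.

{\em Semicontinuity.} Let $x_j\to x$ over $S^\circ$. Let $\varphi_j$ be weights on the fibers through $x_j$, of volume $\leq1$, whose curvature is bounded below by $o(1)$ times a fixed form. By (\ref{sub}), a subsequence converges in product charts to a psh weight or to $-\infty$. The lemmas of Fatou and Hartogs give
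\begin{equation}\label{usc}
\limsup\varphi_j(x_j)\leq\hat\varphi(x).
\end{equation}
In particular $\hat\varphi$ is upper semicontinuous, and on each fiber it is psh or $-\infty$.

{\em Approximation.} Let $A$ be sufficiently ample, with a smooth strictly psh weight $\varphi_A$. For $m\geq2$ with $mD$ integral, put
\[
\varphi_m:=\sup_\sigma\frac1m\big(\log|\sigma|^2-\varphi_A\big)\quad\text{on }X_s.
\]
Here $\sigma$ runs over the sections of $m(K_{X_s}+D_s)+A$ with $\int|\sigma|^{2/m}e^{-\varphi_A/m-\varphi_D}\leq1$. This integral is finite exactly when $\sigma$ vanishes on $\lfloor D_s\rfloor$. Such $\sigma$ are the sections of $m(K_{X_s}+B_s)$, where
\[
B=D-\tfrac1m\lfloor D\rfloor+\tfrac1mA',\qquad A'\in|A|\text{ general}.
\]
Near a given fiber, $(X,B)$ is KLT and relatively log smooth, $B$ is relatively big and $mB$ is integral. Under these hypotheses $h^0(X_s,m(K_{X_s}+B_s))$ is constant \cite[Theorem 1.8(1)]{HMX1}. So all these sections extend locally over $S^\circ$.

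Under this extension property, the relative Narasimhan--Simha metric twisted by a semipositively curved line bundle has semipositive curvature (\cite[Corollary 4.2]{BP}, \cite[Theorem 4.2.2]{PT}). Applied to $mD-\lfloor D\rfloor+A$, this says that $\varphi_m+\varphi_A/m$ is psh or $-\infty$. Hence the upper envelope $\Phi$ of $\limsup\varphi_m$ is psh or $-\infty$. By (\ref{usc}), $\Phi\leq\hat\varphi$.

Let $\varphi$ be a psh weight on $X_s$ of volume $\leq1$, and let $x\notin\operatorname{Supp}D$ with $\varphi(x)>-\infty$. Put $\theta=(m-1)\varphi+\varphi_D+\varphi_A$. The $L^2$ extension theorem from a point \cite{OT} gives a section $\sigma$ with
\[
\int|\sigma|^2e^{-\theta}\leq1,\qquad|\sigma(x)|^2\geq c\,e^{\theta(x)},
\]
where $c>0$ is independent of $m$. By H\"older's inequality,
\[
\int|\sigma|^{2/m}e^{-\varphi_A/m-\varphi_D}\leq\Big(\int|\sigma|^2e^{-\theta}\Big)^{1/m}\Big(\int dV_\varphi\Big)^{1-1/m}\leq1 .
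\]
So $\liminf\varphi_m(x)\geq\varphi(x)$. Thus $\Phi=\hat\varphi$ off $\operatorname{Supp}D$. Both are psh or $-\infty$ on each fiber, so they agree everywhere over $S^\circ$. By (\ref{sub}), $\hat\varphi$ is locally bounded above on $X$, so it extends. This proves (1). It also shows that (\ref{def}) agrees with the construction by sections in \cite[\S2.6]{T}.

For (2), measure weights on $X_s$ against a smooth one. Let $\varphi_{min}\leq0$ be a psh weight with minimal singularities. By hypothesis there is a psh weight $\varphi'\leq\varepsilon\log\|\sigma_{\lfloor D\rfloor}\|^2\leq0$. For $0<a\leq1$ the weight $(1-a)\varphi_{min}+a\varphi'$ has volume at most $Ca^{-n}$. Choosing $a=1/(1-\varphi'(x))$ at the point $x$ gives
\[
\hat\varphi\geq\varphi_{min}-n\log(1-\varphi')-C .
\]
All powers of $1-\varphi'$ are integrable, so $e^{-\hat\varphi}$ is an AZD.\qed

\subsection{Completion of the proof of Theorem \ref{degen}}

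\begin{corollary}\label{normal}
Let $X$ be normal, and let the general fiber of $(X,D)\to S$ be LC, possibly disconnected. Then Theorem \ref{smooth}(1) holds for some dense Zariski open set $S^\circ$.
\end{corollary}

\pf Take a log resolution, with the positive part of the crepant boundary. The negative part is exceptional, also on general fibers, so the volume forms in (\ref{def}) do not change. The proof above applies to each component of the fibers. The resulting metric is defined on $X$ outside codimension two, and it extends by normality.\qed

In Theorem \ref{degen}, the weight $\log\hat K$ is therefore psh on a dense Zariski open subset of $X$, unless $Q\equiv0$. Since $Q$ is continuous, it is psh on $X$.\qed

\section{Generalization to arbitrary LC pairs}

When $r>0$, every integral in (\ref{def}) diverges. We replace it by the integral of a residue.

\subsection{Proof of Theorem \ref{main}}

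We may assume that $(X,D)$ is dlt with $K_X+D$ semiample. Let $W$ be minimal among the LC centers which dominate $Z$, where $X$ itself is allowed. It has codimension $r$. The Poincar\'e residue identifies $(K_X+D)|W$ with $K_W+D_W$ for a dlt pair $(W,D_W)$. Define
\begin{equation}\label{res}
(h_0\cdot\hc^{-1})(x):=\max\{(h_0\cdot\hat K_W)(w)\ ;\ w\in W,\ g(w)=g(x)\}.
\end{equation}
Any two good minimal models are crepant birational. The crepant birational class of $(W,D_W)$ over $Z$, with its residue map up to sign, is independent of $W$ and of the model \cite[Paragraph 8, Theorem 10, Proposition 14]{K1}. So $\hc$ depends only on the original pair.

Let $W\to Z'\to Z$ be the Stein factorization. By Lemma \ref{strata}(2), the set $Z'_k$ of $(W,D_W)$ is the preimage of $Z_{r+k}$. In particular $Z_1'\neq Z'$. By Theorem \ref{degen} with $S$ a point, $h_0\cdot\hat K_W$ is a continuous function on $Z'$, comparable to $(\ell_{r+1}\cdots\ell_n)^{-1}$, whose logarithm is $\omega$-psh. The map $Z'\to Z$ is finite and open. So the maximum (\ref{res}) has the same properties on $Z$. This proves (2) and the semipositivity.

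All powers of the $\ell_k$, $k>r$, are integrable, so $\hc$ is an AZD. If $r=0$, then $W=X$. If $r>0$, then $\hat K_X\equiv0$ by (\ref{est}). This proves (1). The last assertion holds because $h_0$ has minimal singularities.\qed

\subsection{Proof of Theorem \ref{family}}

As in Corollary \ref{normal}, we may assume that $X$ is smooth. Take an alteration $S'\to S$ and a semistable model $Y\to S'$ of the main component of $X\times_SS'$, with charts (\ref{chart}). Let $B$ be the positive part of the horizontal part of the crepant boundary on $Y$. Then $(Y,B)$ is log smooth and LC, and all its LC centers dominate $S'$.

A relatively log smooth LC family has a relative good minimal model if one fiber has a good minimal model \cite[Theorem 1.2]{HMX2}. A dlt pair has a relative good minimal model if it has one over an open subset of the base whose preimage meets all LC centers \cite[Theorem 1.1]{HX}. Hence $(Y,B)$ has a good minimal model $(Y',B')$ over $S'$. Let $Y'\to Z$ be its semiample fibration over $S'$, and let $W$ be a minimal LC center dominating $Z$.

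Apply Corollary \ref{normal} to $W\to S'$. The resulting psh weight descends to the Stein factorization of $W\to Z$. Taking the maximum over the sheets, we get a psh weight on $Z$, and hence one on $K_{Y/S'}+B$. On general fibers this is the construction (\ref{res}). So the fiberwise weights $\hat\varphi$ of $\hc$ form a psh weight over a dense Zariski open set $S^\circ\subset S$. We may assume that $S^\circ$ avoids the image of the boundary divisor of $S'$.

It remains to extend $\hat\varphi$ to $X$. The weight on $K_{Y/S'}+B$ is locally bounded above. The pullback of $\|\sigma_D\|^2$ vanishes on $\lfloor B\rfloor$, because $X$ is smooth. In the charts (\ref{chart}), each vertical $x_i$ is $O(L(s))$, where
\[
L(s):=\max\{1,-\log\dist(s,S\setminus S^\circ)\}.
\]
So $\int_{X_s}\|\sigma_D\|^2dV_{\hat\varphi}\leq CL(s)^n$, and (\ref{sub}) gives $\hat\varphi\leq n\log L+C$. A psh function with such sublogarithmic growth along an analytic set extends across it.\qed

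\section{Appendix}

\subsection{Minimal LC strata}

The following is Koll\'ar's theorem on minimal LC centers, transferred to an arbitrary log resolution. Let $(X,B)$ be LC. Let $g:X\to Z$ be projective and surjective with connected fibers, with $K_X+B\sim_{\mathbb Q}0$ over $Z$. An LC stratum of a log resolution $Y$ is {\bf minimal at $z\in Z$} if it has the least dimension among those whose image contains $z$.

\begin{lemma}\label{strata}
\begin{enumerate}
\item[(1)] The dimension and the image in $Z$ of a minimal stratum at $z$ depend neither on the stratum nor on $Y$.
\item[(2)] Let $V$ be an LC stratum of $Y$. Every connected component of the fiber of $V$ over $z$ meets a minimal stratum contained in $V$.
\end{enumerate}
\end{lemma}

\pf We may assume that $Z$ is normal. Fix a dlt modification $X'$ of $(X,B)$. After passing to an \'etale neighborhood of $z$, every LC stratum of $X'$ and of $Y$ has a nonempty connected fiber over $z$.

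By \cite[Theorem 10]{K1}, the strata of $X'$ which are minimal for inclusion are $\PP^1$-linked. In particular they have the same dimension and the same image. So the dual complex of $X'$ has pure dimension.

The dual complexes of the coefficient one parts on $X'$ and $Y$ are PL homeomorphic \cite[Proposition 11]{dFKX}; both parametrize the monomial valuations of log discrepancy $0$, up to scale. Hence the strata of $Y$ which are minimal for inclusion have that same dimension. A valuation with rationally independent weights in a maximal cell of one complex lies in the interior of a maximal cell of the other. So the images agree as well, which proves (1).

Each stratum now contains a minimal one and has a connected fiber over $z$. This proves (2).\qed

\subsection{An exceptional KLT fiber}\label{example}

Log plurigenera of KLT pairs are known to jump in general, cf.\ \cite{dFH}. Here is an explicit case.

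Let $X\to S$ be the standard degeneration of $\PP^1\times\PP^1$ to the Hirzebruch surface $X_0=\mathbb F_2$, with negative section $C$ and fiber $F$. The classes $a,b$ of the two rulings specialize to $F$ and $C+F$. Take $B\in|b|$ with $B|X_0=C+F$, and a general member $A$ of the free system $|6a+6b|$. Put $D=\frac12(A+B)$.

All fibers near $X_0$ are KLT, and $4(K_{X/S}+D)=4a+6b$. This class has $35$ independent sections on the general fiber, and $11+9+7+5+3+1=36$ on $X_0$.

Suppose that a semipositively curved metric $h$ on $K_{X/S}+D$ restricted to a metric with minimal singularities on $X_0$. Then the $L^2$ extension theorem with the weight $h^3|\sigma_D|^{-2}$ would extend all $36$ sections, which is impossible. So the open set in Theorem \ref{family} cannot be taken to be the whole KLT locus, and semiampleness cannot be dropped from the last assertion of Theorem \ref{degen}.

\end{document}
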